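\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\N{\mathcal{N}}
\def\cL{\mathcal{L}}
\def\cT{\mathcal{T}}
\def\cV{\mathcal{V}}
\def\cF{\mathcal{F}}
\def\Ball{\mathbb{B}}
\def\sP{\mathsf{P}}
\def\X{\mathbf{X}}
\def\M{\mathbf{M}}
\def\D{\mathbf{D}}
\def\I{\mathbf{I}}
\def\F{\mathbf{F}}
\def\x{\mathbf{x}}
\def\h{\mathbf{h}}
\def\g{\mathbf{g}}
\def\e{\mathbf{e}}
\def\m{\mathbf{m}}
\def\w{\mathbf{w}}
\def\z{\mathbf{z}}
\def\bb{\mathbf{b}}
\def\bu{\mathbf{u}}
\def\bv{\mathbf{v}}
\def\bt{\boldsymbol{\theta}}
\def\bl{\boldsymbol{\ell}}
\def\bpsi{\boldsymbol{\psi}}
\def\bphi{\boldsymbol{\phi}}
\def\bzeta{\boldsymbol{\zeta}}
\def\bxi{\boldsymbol{\xi}}
\def\eps{\varepsilon}
\def\dd{\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
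\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Learning single index models with unbounded curvature:\\
mean field dynamics and the sample complexity of Wirtinger flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Shen characterized the trajectory and the limit of spectrally initialized gradient descent in single index models. They assume that the loss has bounded curvature and, for the limit, that the iterates stay in a strongly convex region. These hypotheses exclude Wirtinger flow, the least squares method for phase retrieval, and they left open whether it recovers a $d$-dimensional signal from $n\ge Cd$ samples. We extend their mean field characterization to gradient flow under a one-sided curvature bound that covers this loss. We then analyze the long-time behavior of Wirtinger flow with no landscape assumption. Exact recovery holds for $n\ge(1+\eps)d\sqrt{(\kappa/8)\log d}$ and fails at $n=(1-\eps)d\sqrt{(\kappa/8)\log d}$, where $\kappa$ is an explicit constant of the spectral method. This improves the known sufficient sample size $d\log d$, and shows that no condition $n\ge Cd$ is sufficient. When $n/d=\delta$ is a large constant, the error decays exponentially to the level $\exp(-(4/\kappa+o(1))\delta^2)$ and stays there at least until time $\exp(\delta^2/\kappa)$.
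\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In a single index model, the response depends on a high dimensional covariate through one linear projection. The data are
\begin{align}\label{eq:model}
y_i=\varphi(\x_i^\top\bt^*,z_i),\qquad i=1,\dots,n,
\end{align}
where $\x_i\sim\N(0,\I_d)$, the $z_i$ are noise variables, and the unit vector $\bt^*$ is unknown. A standard estimator starts from the leading eigenvector of a matrix built from the data and refines it by gradient descent on an empirical risk. The basic non-convex example is noiseless phase retrieval, $y_i=|\x_i^\top\bt^*|$, with the risk
\begin{align}\label{eq:WF}
\cL_n(\bt)=\frac1{4n}\sum_{i=1}^n\big((\x_i^\top\bt)^2-y_i^2\big)^2 .
\end{align}
The resulting algorithm is called Wirtinger flow \cite{CLS}.

Chen and Shen \cite{CS} proved two theorems about such procedures in the regime $n/d\to\delta$. The first describes any fixed number of iterates by dynamical mean field theory (DMFT). The second gives exponential convergence and identifies the law of the limit, provided the iterates enter and stay in a convex region where the Hessian is uniformly positive. Both require a loss of bounded curvature.

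The risk \eqref{eq:WF} has unbounded curvature. Moreover, when $n=o(d\log d)$ its Hessian has negative eigenvalues at distance $o(1)$ from $\bt^*$ \cite{LWW}. Accordingly, \cite{CS} treats a truncated version of \eqref{eq:WF}. Its Remark 2.19 records that convergence of gradient flow on \eqref{eq:WF} with linearly many samples is unproved, even from a spectral start. The question goes back to \cite{CLS}. To our knowledge, the best sufficient condition for exact recovery is still $n\ge Cd\log d$ \cite{CLS,MWCC,CHLW}. For large fixed $\delta$, the one-point convexity estimate of \cite{LWW} gives an error of at most $e^{-c\delta}$. Two questions remain:
\begin{enumerate}
\item Does the mean field description hold without bounded curvature?
\item Where does Wirtinger flow go in the absence of a benign region, and how many samples does it need to reach $\bt^*$?
\end{enumerate}

Our contributions are as follows.
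\begin{itemize}
\item We prove a mean field limit for spectrally initialized gradient flow when the loss has polynomial growth and satisfies only a lower bound on its curvature (Theorem \ref{thm:dmft}). The lower bound need not be uniform over the samples. This class contains the losses of \cite{CS} and the loss \eqref{eq:WF}.

\item For \eqref{eq:WF} we prove a long-time theorem with no landscape hypothesis (Theorem \ref{thm:main}). Write $\delta=n/d$, and let $\kappa/\delta$ be the leading order of the squared error of the spectral estimator. Exact recovery holds for all $\delta\ge(1+\eps)\delta_c$ and fails for $0.9\,\delta_c\le\delta\le(1-\eps)\delta_c$, where
\[
\delta_c=\sqrt{\frac{\kappa\log d}{8}} .
\]
For all $\delta$ between a large constant and $(1-\eps)\delta_c$, the error decays exponentially to a plateau of height $\exp(-(4/\kappa+o(1))\delta^2)$.
\end{itemize}
When $\delta<0.9\,\delta_c$, our upper bound on the error holds at all times, but the matching lower bound is proved only up to time $e^{\delta^2/\kappa}$. Thus we do not decide whether the flow eventually reaches $\bt^*$ at a fixed value of $\delta$. We also do not treat random initialization.

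Here is an informal explanation of the threshold. Put $b_i=\x_i^\top\bt^*$ and $u_i=\x_i^\top(\bt-\bt^*)$. The $i$th sample feels its own gradient and an average restoring force from the other samples, so that
\begin{align}\label{eq:heuristic}
\dot u_i\approx-2u_i-\delta^{-1}u_i(u_i+b_i)(u_i+2b_i).
\end{align}
Since $(u+b)(u+2b)\ge-u^2/8$, every solution with $|u_i(0)|<4\sqrt\delta$ tends to zero. The constant $4$ is sharp: for $b_i=3\sqrt\delta$ the right side vanishes at $0$, $-4\sqrt\delta$ and $-5\sqrt\delta$. At the last of these points $\x_i^\top\bt$ is stably locked in the wrong sign. As $u_i(0)$ is approximately $\N(0,\kappa/\delta)$, about $ne^{-8\delta^2/\kappa}$ samples are trapped. The main work is to justify \eqref{eq:heuristic} for nearly all of these rare samples over long times, although the dynamics is not contracting.

\paragraph{Related literature}
Rigorous DMFT for first order methods on regression data was developed in \cite{CCM}. Recent work covers multi-pass stochastic gradient descent \cite{FW} and feature learning \cite{MW}. Long-time results are available for gradient descent at diverging aspect ratio \cite{Han}, and for randomly initialized approximate message passing \cite{CSX}. The landscape of non-convex risks at proportional sample size is studied in \cite{MS,MBB}.

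For phase retrieval, the following lines of work are closest to ours.
\begin{itemize}
\item Linearly many samples suffice once the loss or its gradient is truncated \cite{CC,LCW,CS,KJWSM}. The paper \cite{KJWSM} also proves that the spectral method with the unbounded weights $y_i^2$ is uninformative when $n=o(d\log d)$. We use bounded weights, as in \cite{CC,LL,CS}.
\item For \eqref{eq:WF} itself, $n\ge Cd\log d$ gives fast convergence from a spectral start \cite{MWCC} and a benign global landscape \cite{CHLW}. A random start is known to succeed with $d\,\mathrm{polylog}(d)$ samples \cite{CCFM}, and is predicted to succeed with $O(d)$ samples \cite{Sarao}.
\item Liu, Wang and Wu \cite{LWW} observed that a single large measurement destroys convexity, and even one-point convexity, in the direction of its sensing vector. Our traps lie in these directions. We determine when the algorithm falls into them.
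\end{itemize}
Our proof builds on the leave-one-out method of \cite{MWCC}. We leave out sets of samples, and treat the samples that violate convexity as an arbitrary sparse external force.

\paragraph{Paper organization}
Section \ref{sec:main} states the results. Section \ref{sec:dmft} proves the mean field limit, and Section \ref{sec:long} proves the long-time theorem. The latter uses no result of \cite{CS}. Estimates for the spectral estimator are proved in Appendix \ref{sec:init}.

\paragraph{Notation}
We write $\norm{\cdot}$ for Euclidean and operator norms, $\norm{\bv}_n=\norm{\bv}/\sqrt n$, and $W_2$ for the Wasserstein-2 distance. The matrix $\X$ has rows $\x_i^\top$, and $\bb=\X\bt^*$. A subscript $J\subset[n]$ selects rows or coordinates. The projection orthogonal to $\bt^*$ is $P^\perp$, and $\X_J^\perp=\X_JP^\perp$. The projection of $\R$ onto $[-r,r]$ is $\Pi_r$. Scalar functions act entrywise, and $G\sim\N(0,1)$. ``With high probability'' means with probability tending to one as $d\to\infty$.

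\section{Main results}\label{sec:main}

\subsection{Model setup and preliminaries}

The $\x_i$ are i.i.d.\ $\N(0,\I_d)$ and $\bt^*$ is a deterministic unit vector. Given a bounded measurable function $\cT$, let $\bt^0$ be the leading unit eigenvector of
\[
\M=\frac1n\sum_{i=1}^n\cT(y_i)\x_i\x_i^\top ,
\]
with the sign convention $\ip{\bt^0}{\bt^*}\ge0$. For a loss $L$ and $\lambda\ge0$, put
\[
\cL_n(\bt)=\frac1n\sum_{i=1}^nL(\x_i^\top\bt,b_i,z_i)+\frac\lambda2\norm{\bt}^2,\qquad \ell=\partial_1L .
\]
Gradient descent with step size $\gamma>0$ iterates $\bt\mapsto\bt-\gamma\nabla\cL_n(\bt)$ from $\bt^0$. We call its $k$th iterate $\bt(k\gamma)$ and interpolate linearly. The value $\gamma=0$ stands for the gradient flow $\dot\bt=-\nabla\cL_n(\bt)$ with $\bt(0)=\bt^0$.

For times $\mathbf t=(t_1,\dots,t_k)$, let $\hat\sP_\theta(\mathbf t)$ and $\hat\sP_\eta(\mathbf t)$ be the empirical laws of the rows of
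\[
\sqrt d\,\big(\bt(t_1),\dots,\bt(t_k),\bt^*\big)\qquad\text{and}\qquad\big(\X\bt(t_1),\dots,\X\bt(t_k),\bb,\z\big).
\]
For the mean field limit we adopt the setting of \cite{CS}, with Gaussian design.

\begin{assumption}[Model and spectral initialization]\label{ass:model}
We have $n/d\to\delta\in(0,\infty)$. The empirical law of $\sqrt d\,\bt^*$ converges in every $W_p$ to a law with an exponential moment. The $z_i$ are i.i.d., independent of $\X$, and have an exponential moment. The link $\varphi$ is uniformly Lipschitz in its first argument. The function $\cT$ is nonnegative, bounded and Lipschitz and satisfies \cite[Assumption 2.2]{CS}, and the limit of $\ip{\bt^0}{\bt^*}$ is positive.
\end{assumption}

\begin{proposition}[{\cite[Proposition 2.3 and Theorem 2.7]{CS}}]\label{prop:CS}
Under Assumption \ref{ass:model}, the gap $\lambda_1(\M)-\lambda_2(\M)$ has a positive almost sure limit. Suppose further that $\ell\in C^2(\R^3)$ has bounded first and second derivatives, and fix $\gamma>0$ and times $\mathbf t$ that are multiples of $\gamma$. Then $\hat\sP_\theta(\mathbf t)$ and $\hat\sP_\eta(\mathbf t)$ converge almost surely in $W_2$ to deterministic laws, which are given by an explicit recursion.
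\end{proposition}

We call these limits the DMFT laws of $(\ell,\gamma)$. The loss enters the statement and proof in \cite{CS} only through $\ell(a,b,z)$. In the normalization used there, our $\gamma,\lambda$ become $\gamma/\delta,\delta\lambda$, up to a factor $n/(\delta d)\to1$ in front of $\ell$. That factor has no effect over finitely many steps.

\subsection{Dynamical mean field approximation under unbounded curvature}

\begin{assumption}[Loss function]\label{ass:loss}
The functions $\ell$ and $\partial_1\ell$ are continuous on $\R^3$, $\ell$ has polynomial growth, and for some $K\ge1$,
\[
\partial_1\ell(a,b,z)\ge-K-\rho\,\mathbf 1\{|a|\le\rho\},\qquad\text{where }\rho=K(1+b^2+|z|).
\]
\end{assumption}

\begin{example}
Every loss allowed in \cite{CS} satisfies Assumption \ref{ass:loss}, as does every smooth convex loss with $\ell$ of polynomial growth. For \eqref{eq:WF} we have $\ell=a^3-ab^2$ and $\partial_1\ell\ge-b^2\mathbf 1\{|a|\le|b|\}$, so the assumption holds with $K=1$.
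\end{example}

\begin{theorem}\label{thm:dmft}
Suppose Assumptions \ref{ass:model} and \ref{ass:loss} hold, and let $\bt(t)$ be the gradient flow.
\begin{enumerate}
\item For all fixed times $\mathbf t$, the laws $\hat\sP_\theta(\mathbf t)$ and $\hat\sP_\eta(\mathbf t)$ converge in $W_2$, in probability, to deterministic laws $\sP_\theta(\mathbf t)$ and $\sP_\eta(\mathbf t)$. These are the $W_2$ limits of the DMFT laws of a sequence $(\ell_N,\gamma_N)$ with $\gamma_N\to0$, taken at the iterations $\lfloor t_j/\gamma_N\rfloor$.
\item Suppose also that for some constants $t_0,c_0>0$, with high probability $\nabla^2\cL_n(\bt(t))\succeq c_0\I$ for all $t\ge t_0$. Then $\bt(\infty)$ exists with high probability, $\sP_\theta(t)$ converges exponentially fast to a law $\sP_\theta(\infty)$, and $\sup_{t\in[0,\infty]}W_2(\hat\sP_\theta(t),\sP_\theta(t))\to0$ in probability.
\end{enumerate}
\end{theorem}

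Part (2) needs neither a convex region nor an upper bound on the Hessian, but it is still conditional. The next theorem is not.

\subsection{Long-time behavior of Wirtinger flow}

Now let $y_i=|b_i|$ and let $\cL_n$ be \eqref{eq:WF}. We drop Assumption \ref{ass:model} and allow $\delta=n/d$ to depend on $d$. We require only that $\cT$ be bounded and that $\Delta:=\E[\cT(|G|)(G^2-1)]>0$. Define
\begin{align}\label{eq:constants}
\kappa=\frac{\E[\cT(|G|)^2G^2]}{\Delta^2},\qquad q=e^{-\delta^2/\kappa},\qquad\delta_c=\sqrt{\frac{\kappa\log d}{8}} .
\end{align}
For example, the choice $\cT(y)=\min(y,A)^2$ of \cite{CS} is allowed for every $A>0$, and $\kappa\to15/4$ as $A\to\infty$.

\begin{theorem}\label{thm:main}
Fix such a $\cT$ and $\eps\in(0,1/10)$. There are constants $\delta_0,C$ such that, for any sequences $n=n(d)\ge\delta_0d$ and $\gamma=\gamma(d)\in[0,d^{-5}]$, the following hold with high probability.
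\begin{enumerate}
\item For all $t\ge0$, $\ \norm{\bt(t)-\bt^*}\le C\delta^{-1/2}e^{-t}+q^{4-\eps}$.
\item If $\delta\ge(1+\eps)\delta_c$, then $\norm{\bt(t)-\bt^*}\le C\delta^{-1/2}e^{-t}$ for all $t\ge0$.
\item If $\delta\le(1-\eps)\delta_c$, then for all $0\le t\le1/q$,
\[
\norm{\bt(t)-\bt^*}\ge q^{4+\eps}\qquad\text{and}\qquad\#\big\{i:(\x_i^\top\bt(t))(\x_i^\top\bt^*)<0\big\}\ge nq^{8+\eps}.
\]
If in addition $\delta\ge0.9\,\delta_c$, both bounds hold for all $t\ge0$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Sample complexity]\label{cor:sample}
Let $N(d)$ be the least integer such that, for every $n\ge N(d)$, the spectrally initialized gradient flow on \eqref{eq:WF} converges to $\pm\bt^*$ with probability at least $1/2$. Then
\[
N(d)=(1+o(1))\,d\sqrt{\frac{\kappa\log d}{8}} .
\]
\end{corollary}

\begin{proof}
Part (2) holds along every sequence $n(d)\ge(1+\eps)\delta_cd$, and hence uniformly over such $n$. At $n=\lfloor(1-\eps)\delta_cd\rfloor$, part (3) excludes convergence to $\bt^*$ and part (1) excludes convergence to $-\bt^*$.
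\end{proof}

\begin{corollary}[Proportional regime]\label{cor:prop}
For the gradient flow on \eqref{eq:WF}, suppose also that Assumption \ref{ass:model} holds with $\delta>\delta_0$. If $(\theta^t,\theta^*)$ has law $\sP_\theta(t)$, then
\[
q^{4+\eps}\,\mathbf 1\{t<1/q\}\le\norm{\theta^t-\theta^*}_{L^2}\le C\delta^{-1/2}e^{-t}+q^{4-\eps}.
\]
Moreover, $\sup_{t\ge0}W_2(\hat\sP_\theta(t),\sP_\theta(t))\le3q^{4-\eps}$ with high probability.
\end{corollary}

\begin{proof}
The first claim is the limit of Theorem \ref{thm:main}(1),(3). Convergence in Theorem \ref{thm:dmft} is uniform on bounded time intervals, by \eqref{eq:energy} below. For large $t$, compare both laws with that of $(\theta^*,\theta^*)$, using the upper bounds.
\end{proof}

\begin{remark}
For the truncated loss and large fixed $\delta$, \cite[Proposition 2.17]{CS} gives exponential convergence to $\bt^*$. Corollary \ref{cor:prop} shows that without truncation the mean field dynamics stalls by time $O(\delta^2)$ and remains stalled for a time exponential in $\delta^2$. The plateau is very low and $\delta_c$ grows very slowly, so there is no conflict with the numerical success of Wirtinger flow. We have not optimized the constant $0.9$ or the step size $d^{-5}$.
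\end{remark}

\section{Proof of DMFT characterization (Theorem \ref{thm:dmft})}\label{sec:dmft}

In this section constants may depend on the model, on $\delta$, and on a time horizon $T$. We work on the high probability event where Lemma \ref{lem:design}(a) below holds, and where the empirical moments of $(b_i,z_i)$ that we use are bounded. These include an exponential moment of $\rho_i=\rho(b_i,z_i)$. We suppress the arguments $(b,z)$.

Say that paths $\bt_N$ \emph{approximate} a path $\bt$ if, for all $T,a>0$,
\[
\lim_{N\to\infty}\limsup_{d\to\infty}\P\Big(\sup_{t\le T}\norm{\bt_N(t)-\bt(t)}>a\Big)=0 .
\]
Since $\norm{\X}\le C\sqrt n$, the empirical laws of two paths differ in $W_2$ by at most a constant times their uniform distance. So if each $\bt_N$ has deterministic limiting laws, these form a Cauchy sequence, and the empirical laws of $\bt$ converge to its limit. By a diagonal argument, part (1) follows from the approximations in Steps 1 and 3.

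\paragraph{Step 1: Lipschitz losses}
Suppose that $\ell$ is continuous, has polynomial growth, and is uniformly Lipschitz in $a$. Let $\ell_N$ be a mollification of $\ell(\Pi_Na,\Pi_Nb,\Pi_Nz)$ at scale $1/N$. Proposition \ref{prop:CS} applies to $\ell_N$. Also $\ell_N\to\ell$ pointwise, the Lipschitz constant in $a$ does not increase, and $|\ell_N|\le C|a|+C(1+|b|+|z|)^C$. For fixed $\gamma$, the corresponding iterates satisfy
\[
\norm{\bt_N(t+\gamma)-\bt(t+\gamma)}\le C\norm{\bt_N(t)-\bt(t)}+C\norm{(\ell_N-\ell)(\X\bt(t))}_n .
\]
If the approximation holds up to time $t$, then $\hat\sP_\eta(t)$ converges in $W_2$. By dominated convergence, the last term then vanishes as $d\to\infty$ and then $N\to\infty$. By induction the approximation holds at every step.

The map $\nabla\cL_n$ is $C$-Lipschitz and $\norm{\nabla\cL_n(0)}\le C$. Hence, by the error bound for Euler's method, gradient descent approximates the flow as $\gamma\to0$.

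\paragraph{Step 2: A priori bounds}
We first bound the moments of $\X\bt^0$. Let $\bt^{(i)}$ be a leading unit eigenvector of $\M^{(i)}=\M-\cT(y_i)\x_i\x_i^\top/n$. Then $G_i=\x_i^\top\bt^{(i)}$ is standard normal. Convergence of $\hat\sP_\eta(0)$ in $W_2$ gives $\max_i(\x_i^\top\bt^0)^2/n\to0$, so $\lambda_1(\M^{(i)})\ge\lambda_1(\M)-o(1)$ uniformly in $i$. Moreover
\[
\norm{(\M-\lambda_1(\M^{(i)})\I)\bt^{(i)}}\le C\norm{\x_i}|G_i|/n .
\]
The eigengap of $\M$ gives $\min_\pm\norm{\bt^{(i)}\pm\bt^0}\le C\norm{\x_i}|G_i|/n$, and therefore $|\x_i^\top\bt^0|\le C|G_i|$. So every empirical moment of $\X\bt^0$ is $O_\P(1)$.

Under Assumption \ref{ass:loss}, write $\ell=\mu-\nu$ with $\nu(a)=Ka+\rho\Pi_\rho a$. Then $\mu$ is nondecreasing in $a$. This gives $\frac{\dd}{\dd t}\norm{\bt}^2\le C(1+\norm{\bt}^2)$, so $\norm{\bt}\le C$ on $[0,T]$. Let $\Phi(\bt)=n^{-1}\sum_i\int_0^{\x_i^\top\bt}\mu(a)\,\dd a$. By convexity $\Phi(\bt)\ge-C\norm{\bt}$, and by the moment bound $\Phi(\bt^0)=O_\P(1)$. As $\norm{\dot\bt+\nabla\Phi}\le C$, we have $\frac{\dd}{\dd t}\Phi\le-\frac12\norm{\nabla\Phi}^2+C$. Thus $\int_0^T\norm{\nabla\Phi}^2\dd t=O_\P(1)$.

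At any time, the set $J=\{i:|\x_i^\top\bt|+\rho_i>R\}$ has at most $Cn/R^2$ elements. For a large constant $R$, Lemma \ref{lem:design}(a) gives $\X_J\X_J^\top\succeq(d/2)\I$. Outside $J$ the entries of $\mu(\X\bt)$ are bounded. Since $\X^\top\mu(\X\bt)=n\nabla\Phi$, it follows that $\norm{\mu(\X\bt)}_n\le C(1+\norm{\nabla\Phi})$. Hence
\begin{align}\label{eq:energy}
\int_0^T\big(\norm{\dot\bt}^2+\norm{\mu(\X\bt)}_n^2\big)\dd t=O_\P(1).
\end{align}

\paragraph{Step 3: General losses}
We combine the Yosida approximation \cite{Brezis} with a splitting argument in the style of Yudovich \cite{Yud}. For $\alpha\in(0,1)$, set $\mu_\alpha(c)=\mu(c')$, where $c'+\alpha\mu(c')=c$. The function $\mu_\alpha$ is continuous on $\R^3$ and $1/\alpha$-Lipschitz in $c$, and $|\mu_\alpha|\le|\mu|$. By monotonicity,
\[
(\mu(a)-\mu_\alpha(c))(a-c)\ge-\alpha(\mu(a)-\mu(c'))\mu(c')\ge-\alpha\mu(a)^2/4 .
\]
Put $\nu_\alpha(a)=Ka+\min(\rho,1/\alpha)\Pi_\rho a$. Step 1 applies to $\mu_\alpha-\nu_\alpha$. Let $\bt_\alpha$ be its flow, and let $\bv=\bt-\bt_\alpha$.

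Fix $1\le R\le1/\alpha$. The product $(\nu(a)-\nu_\alpha(c))(a-c)$ is at most $(K+R)(a-c)^2$ when $\rho\le R$, and at most $(K+1)(a-c)^2+\rho^4$ otherwise. Therefore
\[
\frac{\dd}{\dd t}\norm{\bv}^2\le C_1R\norm{\bv}^2+\alpha\norm{\mu(\X\bt)}_n^2+Ce^{-c_1R},
\]
with constants independent of $\alpha$ and $R$. On an interval of length $c_1/(2C_1)$ starting at $t$, Gr\"onwall's inequality and \eqref{eq:energy} give
\[
\sup\norm{\bv}^2\le e^{c_1R/2}\big(\norm{\bv(t)}^2+\alpha\,O_\P(1)\big)+Ce^{-c_1R/2}.
\]
Let $d\to\infty$, then $\alpha\to0$, then $R\to\infty$. Induction over finitely many such intervals shows that $\bt_\alpha$ approximates $\bt$. This proves part (1).

\paragraph{Step 4: Uniformity in time}
By \eqref{eq:energy}, $\bt$ is H\"older-$1/2$ on $[0,T]$ with an $O_\P(1)$ constant. So the convergence in part (1) is uniform on $[0,T]$. Under the hypothesis of part (2), $\frac{\dd}{\dd t}\norm{\dot\bt}^2\le-2c_0\norm{\dot\bt}^2$ for $t\ge t_0$. With \eqref{eq:energy}, this gives $\norm{\dot\bt(t_0+1)}=O_\P(1)$, and then $\norm{\bt(t')-\bt(t)}\le O_\P(1)e^{-c_0t}$ uniformly over $t'\ge t\ge t_0+1$. The deterministic laws $\sP_\theta(t)$ inherit this bound, and part (2) follows. \qed

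\section{Long-time analysis of Wirtinger flow (Theorem \ref{thm:main})}\label{sec:long}

Put $\h=\bt-\bt^*$ and $\bu=\X\h$. Then $\cL_n=n^{-1}\sum_iV_i(u_i)$, where
\[
V_i(u)=\tfrac14u^2(u+2b_i)^2,\qquad\ell_i(u):=V_i'(u)=u(u+b_i)(u+2b_i).
\]
We write $\bl=(\ell_i(u_i))_{i\le n}$. Define the \emph{residual force} $e_i$ by the identity
\begin{align}\label{eq:residual}
\dot u_i=-2u_i-\ell_i(u_i)/\delta+e_i .
\end{align}
We measure it in a discounted norm $[\,\cdot\,]_t$ against a scale $m_i$, where
\[
[f]_t^2=\int_0^te^{-(t-\tau)}\norm{f(\tau)}^2\dd\tau,\qquad m_i=\frac{\delta+b_i^2+u_i(0)^2}{\sqrt\delta}.
\]
Note that $m_i\ge\max(\sqrt\delta,|b_i|,|u_i(0)|)$. The proof proceeds as follows.
\begin{itemize}
\item Section \ref{sec:prelim} collects the probabilistic estimates.
\item Section \ref{sec:scalar} analyzes \eqref{eq:residual} for one sample.
\item Section \ref{sec:cavity} introduces a stable cavity dynamic with a clipped loss.
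\item Section \ref{sec:force} bounds the residual force on a set of samples.
\item Section \ref{sec:finish} shows that very few samples feel a large residual force, and concludes.
\end{itemize}

Set $\eps_1=\eps/20$. From now on, constants depend only on $\cT$ and $\eps$, and $o(1)$ is a quantity bounded by a deterministic function of $\delta$ that vanishes as $\delta\to\infty$. We take $\delta_0$ large, and then $d$ large. Until the last paragraph of the proof we assume $\delta\le(\log d)^6$. Define
\[
\beta=\delta^{1/10},\qquad\Ball=\{\h:\norm{\h}\le\delta^{-9/20}\},\qquad s=\lceil nq^{10}\rceil,\qquad H(j)=j\log(en/j),
\]
and write $H_J=H(|J|)$. The function $H$ is increasing and subadditive on $[0,n]$, and $H(s)\le C\delta^2s$.

Call $J\subset[n]$ \emph{sparse} if $H_J\le d\delta^{-40}$. For fixed $c>0$, every set of size at most $1+en\exp(-c\delta^{1/5})$ is sparse. A nonempty sparse set satisfies $n/|J|\ge\delta$, and so $|J|=o(H_J)$.

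\subsection{Design and initialization estimates}\label{sec:prelim}

\begin{lemma}\label{lem:design}
The following hold with high probability. Part (a) requires only $n\to\infty$, and parts (b) and (c) require only $\delta\ge\delta_0$.
\begin{enumerate}
\item[(a)] For every $J\subset[n]$, $\norm{\X_J}\le\sqrt d+3\sqrt{H_J}$ and $\norm{\bb_J}\le3\sqrt{H_J}$. If $H_J\le d$, then $\norm{\X_J\X_J^\top/d-\I}\le C\sqrt{H_J/d}$.
\item[(b)] $\norm{\M-\E\M}\le C\delta^{-1/2}$ and $n^{-1}\sum_i\norm{\x_i}^4\le2d^2$.
\item[(c)] Let $\D$ be any diagonal matrix for which $|D_j-2b_j^2\mathbf 1\{|b_j|\le\beta\}|$ is $O(\beta^2)$ for all $j$, and is $O(\delta^{-1/10})$ for all but $O(n\delta^{-1/2})$ indices. Then
\[
\norm{\X^\top\D\X/n-2\I-4\bt^*\bt^{*\top}}=O(\delta^{-1/10}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Outside an event of probability $2e^{-x^2/2}$, a $j\times d$ Gaussian matrix has norm at most $\sqrt d+\sqrt j+x$ and, if $j\le d$, smallest singular value at least $\sqrt d-\sqrt j-x$ \cite[Corollary 5.35]{Ver}. Also $\P(\chi_j>\sqrt j+x)\le e^{-x^2/2}$. Take $x=2\sqrt{H(j)}$. There are at most $e^{H(j)}$ sets of size $j$, and $\sum_{j=1}^ne^{-cH(j)}\to0$ for every $c>0$. This proves (a).

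For weights $w_i=w(b_i)$ bounded by $W$, Bernstein's inequality on a $1/4$-net of the sphere shows that $n^{-1}\sum_iw_i\x_i\x_i^\top$ is within $CW\delta^{-1/2}$ of its mean, with probability $1-2e^{-d}$. This and Chebyshev's inequality give (b).

For $w_i=2b_i^2\mathbf 1\{|b_i|\le\beta\}$ the mean is $2\I+4\bt^*\bt^{*\top}+O(e^{-\beta^2/4})$, and the deviation is $O(\delta^{-3/10})$. By (a), changing these weights to $D_j$ costs at most $C\delta^{-1/10}+C\beta^2\delta^{-1/2}\log\delta$. This proves (c).
\end{proof}

We record three consequences. First, (a) gives $\#\{i:|b_i|>r\}\le en\,e^{-r^2/9}$. In particular $J_2:=\{j:|b_j|>\beta\}$ is sparse. Second, for disjoint sets $S,J$ with $H_{S\cup J}\le d$,
\begin{align}\label{eq:cross}
\norm{\X_S\X_J^\top}\le C\sqrt{dH_{S\cup J}} .
\end{align}
Third, $\norm{\nabla^2\cL_n}\le Cd^2$ on $\bt^*+\Ball$ by (b). So, as long as $\h$ has stayed in $\Ball$, the assumption $\gamma\le d^{-5}$ gives
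\begin{align}\label{eq:zeta}
\dot\h=-\nabla\cL_n(\bt)-\bzeta,\qquad\norm{\bzeta}\le Cd^{-3}\norm{\nabla\cL_n(\bt)}\le C\norm{\h}/d,
\end{align}
and $\cL_n(\bt(t))$ is nonincreasing. For the gradient flow $\bzeta=0$.

For $S\subset[n]$, let $\cF_S$ be the $\sigma$-field generated by $\bb$ and $(\x_j)_{j\notin S}$. It is independent of $\X_S^\perp$.

\begin{lemma}[Leaving out a set]\label{lem:union}
For each nonempty $S\subset[n]$, let $\cV_S\subset\R^d$ be a set determined by $\cF_S$, and let $\varrho_S\ge0$ be deterministic. Put $R_S=\sup_{\bv\in\cV_S}\norm{P^\perp\bv}$. Let $N_S$ be the least number of sets of diameter at most $\varrho_S$ that cover $\cV_S$. With high probability, simultaneously for all $S$ with $N_S<\infty$,
\[
\sup_{\bv\in\cV_S}\norm{\X_S^\perp\bv}\le\varrho_S\norm{\X_S}+R_S\Big(\sqrt{|S|}+\sqrt{2(1+\eps_1)H_S+2\log N_S}\Big).
\]
\end{lemma}

\begin{proof}
Condition on $\cF_S$ and choose one point of $\cV_S$ in each covering set. For such a point, $\norm{\X_S^\perp\bv}$ has the law of $\norm{P^\perp\bv}\chi_{|S|}$. So the bound fails for $S$ with probability at most $e^{-(1+\eps_1)H_S}$. Sum over $S$.
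\end{proof}

Let $\M^S=n^{-1}\sum_{j\notin S}\cT(y_j)\x_j\x_j^\top$. Denote by $\bt^*+\h^S(0)$ its leading unit eigenvector, with nonnegative overlap with $\bt^*$. Then $\h^S(0)$ is determined by $\cF_S$, and $\h^\emptyset(0)=\h(0)$. The next lemma is proved in Appendix \ref{sec:init}.

\begin{lemma}\label{lem:init}
With high probability the following hold.
\begin{enumerate}
\item[(a)] For every sparse $S$, $\ \norm{\h^S(0)}\le C\delta^{-1/2}$ and $\norm{\h(0)-\h^S(0)}\le C\delta^{-1}\min(1,\norm{\m_S}/\sqrt d)$.
\item[(b)] For every nonempty sparse $S$,
\[
\norm{\bu_S(0)}^2\le(2+3\eps_1)\kappa H_S/\delta,\qquad\norm{\m_S}^2\le C|S|\big(\delta+\log^2(en/|S|)\big).
\]
Moreover, the set $\{i:|u_i(0)|>1\}$ is sparse.
\item[(c)] The set $B_0=\{i:|u_i(0)|>(4-\eps_1)\sqrt\delta\text{ or }|b_i|>\delta^2\}$ has fewer than $nq^{8-\eps}$ elements.
\item[(d)] If $\delta\le(1-\eps)\delta_c$, then the following set has at least $2nq^{8+\eps}$ elements:
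\[
Q=\big\{i:\ 3\sqrt\delta\le b_i\le3\sqrt\delta+1,\ \ -5\sqrt\delta\le u_i(0)\le-(4+\eps_1)\sqrt\delta\big\}.
\]
\end{enumerate}
\end{lemma}

We work on the events of Lemmas \ref{lem:design} and \ref{lem:init} from now on.

\subsection{Dynamics of a single sample}\label{sec:scalar}

\begin{lemma}\label{lem:scalar}
There are constants $\sigma,t_\circ>0$ with the following properties. Put $r(t)=4$ for $t<t_\circ$ and $r(t)=1/2$ for $t\ge t_\circ$, and define
\[
r_i(t)=\max\big(r(t)\sqrt\delta,\,|b_i|/4\big),\qquad\tau_i=\inf\{t:[e_i]_t\ge\sigma m_i\}.
\]
\begin{enumerate}
\item[(a)] For all $i$ and $t$, $\ V_i(u_i(t))/\delta+[\ell_i(u_i)/\delta]_t^2\le C(m_i^2+[e_i]_t^2)$.
\item[(b)] If $i\notin B_0$, then $|u_i(t)|\le r_i(t)$ for all $t\le\tau_i$.
\item[(c)] If $i\in Q$, then $u_i(t)\le-4\sqrt\delta$ for all $t\le\tau_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Drop the index $i$ and divide $u,b,e,m$ by $\sqrt\delta$. Then $\dot u=-2u-\ell(u)+e$ and $m=1+b^2+u(0)^2$.

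(a) We have $\frac{\dd}{\dd t}V+V+\frac12\ell^2\le\frac12e^2+(V-2u\ell)$. The last term is a homogeneous quartic in $(u,b)$ in which $u^4$ has coefficient $-7/4$. So it is at most $Cb^4$. Integrate, using $V(u(0))\le Cm^2$.

In the remaining parts we use that, before time $\tau_i$, the integral of $e^2$ over any interval of length at most one is at most $3\sigma^2m^2$.

(b) Write $\dot u=-\omega u+e$, where $\omega=2+(u+b)(u+2b)$. Always $\omega\ge2-u^2/8$, and $\omega\ge2+b^2$ when $|u|\le|b|/4$. Let $R=\max(4-\eps_1/2,|b|/4)$. Considering $|b|\ge16$ and $|b|<16$ separately, we get $\omega\ge\omega_0:=c(1+b^2)$ whenever $|u|\le R$. While $|u|\le R$ we thus have $\frac{\dd}{\dd t}u^2\le-\omega_0u^2+e^2/\omega_0$. Since $m\le17(1+b^2)$, this gives
\[
u(t)^2\le(4-\eps_1)^2\exp(-ct)+C\sigma^2(1+b^2).
\]
As $1+b^2\le17R^2$, the right side is less than $R^2$ for small $\sigma$. Hence the bound persists up to time $\tau_i$. For small $\sigma$ and large $t_\circ$, it is at most $1/8+b^2/32\le\max(1/4,b^2/16)$ when $t\ge t_\circ$.

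(c) Here $m\le36$ and $|b-3|\le\delta^{-1/2}$. At $b=3$ the drift $-2u-\ell(u)$ equals $-u(u+4)(u+5)$. So for large $\delta$ the drift is at most $-\eps_1$ on $[-4-\eps_1,-4-\eps_1/2]$. An upward crossing of this interval that takes time $T$ requires $\eps_1/2+\eps_1T\le\int|e|\le C\sigma(1+T)$. This is impossible for small $\sigma$.
\end{proof}

\subsection{Clipped cavity dynamics}\label{sec:cavity}

Call sample $j$ \emph{tame} at time $t$ if $|b_j|\le\delta^2$ and $|u_j(t)|\le r_j(t)$. Define
\[
\tilde\ell_j(t,u)=\ell_j(\Pi_{r_j(t)}u)\,\mathbf 1\{|b_j|\le\delta^2\},\qquad
\F^S(t,\h)=\frac1n\sum_{j\notin S}\tilde\ell_j(t,\x_j^\top\h)\x_j,\qquad\g^S=\F^S-2\h .
\]
For a tame sample, $\tilde\ell_j(t,u_j)=\ell_j(u_j)$. Always $|\tilde\ell_j|\le C\delta^6$, and $\tilde\ell_j$ is Lipschitz in $u$ with constant $C\min(\delta+b_j^2,\delta^4)$. So $\F^S$ and $\g^S$ are $C\delta^4$-Lipschitz in $\h$. They vanish at $\h=0$, and depend on $t$ only through $\mathbf 1\{t\ge t_\circ\}$.

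\begin{lemma}\label{lem:field}
Let $S$ be sparse, let $\h,\h'\in\Ball$, and put $\bv=\h-\h'$.
\begin{enumerate}
\item[(a)] $\ip{\F^S(t,\h)-\F^S(t,\h')}{\bv}$ is at least $-23\norm{\bv}^2$ for $t<t_\circ$, and at least $\frac32\norm{\bv}^2$ for $t\ge t_\circ$.
\item[(b)] $\norm{\X_S(\g^S(t,\h)-\g^S(t,\h'))}\le o(1)\sqrt d\,\norm{\bv}$.
\item[(c)] The set $J=\{j\notin S\cup J_2:|\x_j^\top\h|>\beta\}$ has $H_J=o(d)$. With $\tilde\bl=(\tilde\ell_j(t,\x_j^\top\h))_j$,
\[
\g^S(t,\h)=4\ip{\bt^*}{\h}\bt^*+\X_J^\top\tilde\bl_J/n+O(\delta^{-1/10}\norm{\h}+\delta^{-15}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\F^S(t,\h)-\F^S(t,\h')=\X^\top\D\X\bv/n$. Here $D_j=0$ on $S$. Elsewhere $D_j$ is a difference quotient of $\tilde\ell_j$, or a one-sided derivative if the two arguments coincide.

Let $J_0$ and $J_1$ be the sets where $\max(|\x_j^\top\h|,|\x_j^\top\h'|)$ exceeds $\delta^{-1/5}$ and $\beta$ respectively. Since $\norm{\X}\le C\sqrt n$, we have $|J_0|\le Cn\delta^{-1/2}$ and $|J_1|\le Cd\delta^{-1/10}$. In particular $H_{J_1}=o(d)$.

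Split $\D=\D^0+\D^1+\D^2$, with the three terms supported on $(J_1\cup J_2)^c$, $J_1\setminus J_2$ and $J_2$. No clipping occurs on the first set. Since $\ell_j'(u)=2b_j^2+6b_ju+3u^2$, Lemma \ref{lem:design}(c) applies to $\D^0$, with exceptional set $J_0\cup S$. Thus
\begin{align}\label{eq:D0}
\X^\top\D^0\X/n=2\I+4\bt^*\bt^{*\top}+O(\delta^{-1/10}).
\end{align}

(a) We have $\ell_j'(u)\ge-\frac32u^2$ for all $u$, and $\ell_j'(u)\ge0$ for $|u|\le|b_j|/4$. Hence $D_j\ge-\frac32r(t)^2\delta$. Also $\norm{\X_{J_1\cup J_2}}^2\le(1+o(1))d$. So the inner product is at least $(2-\frac32r(t)^2-o(1))\norm{\bv}^2$.

(b) By \eqref{eq:D0} and $\norm{\bb_S}=o(\sqrt d)$, we have $\norm{\X_S(\X^\top\D^0\X/n-2\I)}=o(\sqrt d)$. The supports of $\D^1$ and $\D^2$ avoid $S$, and $\norm{\D^1}\le C\delta$, $\norm{\D^2}\le C\delta^4$. So \eqref{eq:cross} gives
\[
\norm{\X_S\X^\top(\D^1+\D^2)\X/n}\le\frac Cn\big(o(d)\,\delta+d\delta^{-20}\delta^4\big)\sqrt d=o(\sqrt d).
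\]

(c) Take $\h'=0$ and use \eqref{eq:D0}. The samples in $J_2$ contribute at most $Cn^{-1}\sqrt d\,\delta^6\sqrt{|J_2|}\le C\delta^{-15}$.
\end{proof}

Suppose two paths solve $\dot\h=-\F^S(t,\h)-\bpsi$ and $\dot\h'=-\F^S(t,\h')-\bpsi'$, and stay in $\Ball$ up to time $t$. By part (a), their difference $\bv$ satisfies
\begin{align}\label{eq:stability}
\norm{\bv(t)}\le Ce^{-t}\norm{\bv(0)}+C\int_0^te^{-(t-\tau)}\norm{\bpsi(\tau)-\bpsi'(\tau)}\,\dd\tau .
\end{align}
The integral is at most $[\bpsi-\bpsi']_t$. Since the contraction rate in (a) is $3/2$, a summand of $\bpsi-\bpsi'$ of norm at most $\norm{\bv}/2$ may be omitted from \eqref{eq:stability}.

Call a force $\bpsi$ \emph{admissible for $S$} if
\[
\bpsi(t)=\X_B^\top\bphi(t)/n,\qquad B\cap S=\emptyset,\qquad|B|\le nq^7,\qquad\sup_t\,[\bphi]_t^2\le nq^7,
\]
for some set $B$ and some measurable $\bphi:[0,\infty)\to\R^B$. Then $[\bpsi]_t\le Cq^{7/2}$. The \emph{cavity path} $\h^{S,\psi}$ solves
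\[
\dot\h^{S,\psi}=-\F^S(t,\h^{S,\psi})-\bpsi,\qquad\h^{S,\psi}(0)=\h^S(0).
\]
We write $\h^S=\h^{S,0}$. The family of all these paths is determined by $\cF_S$. For sparse $S$, comparison with the zero path in \eqref{eq:stability} shows that they never leave $\Ball$. It also gives
\begin{align}\label{eq:cavitybounds}
\norm{\h^S(t)}\le C\delta^{-1/2}e^{-t},\qquad\norm{\h^{S,\psi}(t)-\h^S(t)}\le Cq^{7/2}.
\end{align}

\begin{lemma}\label{lem:smallg}
For sparse $S$ and all $t$, $\ \norm{\g^S(t,\h^S(t))}\le C\delta^{-1/2}$ and $\norm{P^\perp\g^S(t,\h^S(t))}=o(\delta^{-1/2})$.
\end{lemma}

\begin{proof}
Let $\bar\bu=\X\h^S(t)$, and let $J=J(t)$ be as in Lemma \ref{lem:field}(c). It suffices to show that $\norm{\X_J^\top\tilde\bl_J}/n=o(\delta^{-1/2})$.

Define $w_j=\bar u_j-\Pi_{2\beta}\bar u_j$ for $j\notin S\cup J_2$, and $w_j=0$ otherwise. Then $\w$ is supported on $J$. Also $w_j\tilde\ell_j\ge0$, because $\ell_j(u)u\ge0$ when $|u|\ge2|b_j|$. We have $\norm{\tilde\bl_J}/\delta\le C\norm{\bar\bu_J}\le C\sqrt{d/\delta}$. Lemma \ref{lem:field}(c) and Lemma \ref{lem:design}(a) therefore give $\X_J\g^S=\tilde\bl_J/\delta+o(\sqrt{d/\delta})$. Hence
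\[
\frac12\frac{\dd}{\dd t}\norm{\w}^2=-2\ip{\w}{\bar\bu}-\ip{\w_J}{\X_J\g^S}\le-2\norm{\w}^2+o(\sqrt{d/\delta})\norm{\w}.
\]
With $I=\{j:|u_j(0)|>1\}$, Lemma \ref{lem:init}(a),(b) gives
\[
\norm{\w(0)}\le\norm{\bu_I(0)}+\norm{\X_{J(0)}(\h^S(0)-\h(0))}=o(\sqrt{d/\delta}).
\]
So $\norm{\w(t)}=o(\sqrt{d/\delta})$ for all $t$. Finally, $|\tilde\ell_j|\le C\delta|w_j|+C\beta^2|\bar u_j|$ on $J$, and thus
\[
\norm{\X_J^\top\tilde\bl_J}/n\le C\norm{\w}/\sqrt d+C\beta^2\delta^{-3/2}=o(\delta^{-1/2}).\qedhere
\]
\end{proof}

\subsection{The force on a set of samples}\label{sec:force}

The force exerted by the samples that are not tame depends on all of $\X$, in a way that we do not control. The next lemma is therefore uniform over admissible forces.

\begin{lemma}\label{lem:uniform}
With high probability, the following holds for all nonempty sparse $S$ and all $t\ge0$. If $\bpsi=0$, or if $|S|=s$ and $\bpsi$ is admissible for $S$, then
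\[
\norm{\X_S\,\g^S(t,\h^{S,\psi}(t))}\le o(1)\big(\norm{\m_S}+\sqrt{H_S/\delta}\big).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:smallg} and \eqref{eq:cavitybounds}, the component of $\g^S$ along $\bt^*$ contributes $o(1)\norm{\bb_S}$. So we may replace $\X_S$ by $\X_S^\perp$. We apply Lemma \ref{lem:union} twice.

\emph{The unforced path.} Take $\cV_S=\{\g^S(t,\h^S(t)):t\ge0\}$ and $\varrho_S=\delta^{-1}\sqrt{|S|/d}$. Lemma \ref{lem:smallg} gives $R_S=o(\delta^{-1/2})$. Since $\norm{\dot\h^S}\le C\delta^4e^{-t}$, the set $\cV_S$ consists of two curves of length at most $C\delta^8$. So $\log N_S\le C\log(en/|S|)\le CH_S$. The bound of Lemma \ref{lem:union} is then $o(\sqrt{H_S/\delta})$.

\emph{The effect of the force.} For $|S|=s$, take $\varrho_S=q^5$ and
\[
\cV_S=\big\{\g^S(t,\h^{S,\psi}(t))-\g^S(t,\h^S(t)):\ t\ge0,\ \bpsi\text{ admissible for }S\big\}.
\]
By \eqref{eq:cavitybounds}, $R_S\le C\delta^4q^{7/2}$. We claim that
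\begin{align}\label{eq:entropy}
\log N_S\le\delta^C(1+nq^{7/2}).
\end{align}
Since $\sqrt n\,q^5\le\sqrt s$, the bound of Lemma \ref{lem:union} is then at most
\[
C\sqrt d\,q^5+\delta^Cq^{7/2}\big(\sqrt s+\sqrt n\,q^{7/4}\big)\le\sqrt s\le\delta^{-1/2}\norm{\m_S},
\]
which proves the lemma.

To prove \eqref{eq:entropy}, we first reduce to $t\le W:=t_\circ+\delta^3$. For $t>W$, the force $\bpsi'(\tau)=\bpsi(\tau+t-W)\mathbf 1\{\tau\ge t_\circ\}$ is admissible. On $[t_\circ,W]$, the paths $\h^{S,\psi}(\cdot+t-W)$ and $\h^{S,\psi'}$ solve the same contracting equation. The same applies to the unforced path. So every point of $\cV_S$ is within $C\delta^4e^{-\delta^3}=o(q^5)$ of a point with $t\le W$.

Give each triple $(t,B,\bphi)$ with $t\le W$ a label consisting of:
\begin{itemize}
\item the set $B$, the integer $\lfloor t/q^6\rfloor$, and the value $\mathbf 1\{t\ge t_\circ\}$;
\item for each multiple $\tau\le W$ of $q^{7/2}$, the vector $\int_0^\tau\bphi$, rounded to a $\sqrt n\,q^{21/4}$-net of the ball of radius $\sqrt n$ in $\R^B$.
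\end{itemize}
These vectors do lie in that ball, and the net can be taken of size $(3q^{-21/4})^{|B|}$. The logarithm of the number of labels is at most
\[
H(nq^7)+C\delta^2+CWq^{-7/2}\cdot nq^7\delta^2\le\delta^C(1+nq^{7/2}).
\]

Let $(t,B,\bphi)$ and $(t',B,\bphi')$ have the same label. Over an interval of length at most $q^{7/2}$, the integral of $\bphi$ or $\bphi'$ has norm at most $C\sqrt n\,q^{21/4}$, by Cauchy--Schwarz. So $\boldsymbol\Psi(\tau)=\int_0^\tau(\bpsi-\bpsi')$ has norm at most $Cq^{21/4}$ on $[0,W]$. The path $\h^{S,\psi}+\boldsymbol\Psi$ stays in $\Ball$, and solves the cavity equation with force $\bpsi'+O(\delta^4q^{21/4})$. By \eqref{eq:stability},
\[
\norm{\h^{S,\psi}(t)-\h^{S,\psi'}(t)}\le C\delta^4q^{21/4}.
\]
Between $t$ and $t'$, any cavity path moves by at most $C\delta^4q^6+Cq^{3}q^{7/2}$. So the two corresponding points of $\cV_S$ are within $C\delta^8q^{21/4}=o(q^5)$ of each other. This proves \eqref{eq:entropy}.
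\end{proof}

We now also work on the event of Lemma \ref{lem:uniform}. The remaining argument is deterministic, so the sets $S$ and $B$ may be chosen depending on the trajectory.

\begin{lemma}\label{lem:residual}
Let $S$ be nonempty and sparse, and let $B$ be disjoint from $S$. Suppose that on $[0,t]$ the path $\h$ stays in $\Ball$ and all samples outside $S\cup B$ are tame. For $j\in B$ put
\[
\phi_j(\tau)=\big(\ell_j(u_j(\tau))-\tilde\ell_j(\tau,u_j(\tau))\big)\mathbf 1\{\tau\le t\},\qquad\bpsi=\X_B^\top\bphi/n .
\]
If $B=\emptyset$, or if $|S|=s$ and $(B,\bphi)$ satisfies the admissibility bounds, then
\[
[\e_S]_t\le o(1)\big(\norm{\m_S}+\sqrt{H_S/\delta}\big).
\]
\end{lemma}

\begin{proof}
On $[0,t]$ we have $\dot\h=-\F^S(\tau,\h)-\bpsi-\X_S^\top\bl_S/n-\bzeta$. Hence, by \eqref{eq:residual},
\begin{align}\label{eq:eS}
\e_S=-\X_S\g^S(\tau,\h)-\X_S\bpsi-(\X_S\X_S^\top/d-\I)\bl_S/\delta-\X_S\bzeta .
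\end{align}
The last two terms have norm $o(1)(\norm{\bl_S}/\delta+\norm{\m_S})$. If $B\ne\emptyset$, then $nq^7\ge1$, and so $s\le nq^7$. In that case \eqref{eq:cross} gives
\[
[\X_S\bpsi]_t\le\delta^C\sqrt n\,q^7\le\sqrt s=o(\norm{\m_S}).
\]

For the first term, compare $\h$ with $\h^{S,\psi}$. By \eqref{eq:stability}, \eqref{eq:zeta} and Lemma \ref{lem:init}(a),
\[
\sqrt d\,\norm{\h(\tau)-\h^{S,\psi}(\tau)}\le C\norm{\m_S}+C\int_0^\tau e^{-(\tau-\tau')}\frac{\norm{\bl_S(\tau')}}{\delta}\,\dd\tau'.
\]
Multiplying by $e^{\tau/2}$ and using Young's convolution inequality, we see that the integral has $[\,\cdot\,]_t$-norm at most $2[\bl_S/\delta]_t$. Insert Lemma \ref{lem:field}(b) and Lemma \ref{lem:uniform} into \eqref{eq:eS} to get
\[
[\e_S]_t\le o(1)\big(\norm{\m_S}+\sqrt{H_S/\delta}+[\bl_S/\delta]_t\big).
\]
By Lemma \ref{lem:scalar}(a), $[\bl_S/\delta]_t\le C(\norm{\m_S}+[\e_S]_t)$. Absorb the resulting term $o(1)[\e_S]_t$ into the left side.
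\end{proof}

\subsection{Proof of long-time characterization}\label{sec:finish}

Let $\mathcal I=[0,1/q]$ if $s>1$, and $\mathcal I=[0,\infty)$ if $s=1$. Recall the times $\tau_i$ from Lemma \ref{lem:scalar}.

\begin{proposition}\label{prop:boot}
For every $t\in\mathcal I$, at most $2nq^9$ samples have $\tau_i<t$, and
\begin{align}\label{eq:boot}
\norm{\h(t)}\le C\delta^{-1/2}e^{-t}+\delta^Cq^{4-\eps/2},\qquad\cL_n(\bt(t))\le C\delta^4\norm{\h(t)}^2+\delta^Cq^{8-\eps}.
\end{align}
If $nq^{8-\eps}\le1$, then $\norm{\h(t)}\le C\delta^{-1/2}e^{-t}$ for all $t\ge0$.
\end{proposition}

\begin{proof}
Call $t\in\mathcal I$ \emph{regular} if $\h$ stays in $\Ball$ on $[0,t]$ and, for every $t'<t$, fewer than $s$ samples have $\tau_i\in[t'-1,t']$. The regular times form a closed interval containing $0$. Fix a regular $t$. We prove the claims at time $t$, and then show that slightly larger times in $\mathcal I$ are regular.

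\emph{Few samples are not tame.} At most $(s-1)(t+1)\le2nq^9$ samples have $\tau_i<t$. By Lemma \ref{lem:init}(c), the set
\[
A=B_0\cup\{i:\tau_i<t\}
\]
has at most $2nq^{8-\eps}$ elements, and is empty if $nq^{8-\eps}\le1$. By Lemma \ref{lem:scalar}(b), every sample outside $A$ is tame on $[0,t]$.

\emph{Their force is admissible.} Suppose $A\ne\emptyset$. By Lemma \ref{lem:init}(b), $\norm{\m_A}^2+H_A\le\delta^Cnq^{8-\eps}$. Apply Lemma \ref{lem:residual} with $(S,B)=(A,\emptyset)$ at each time $t'\le t$, and then Lemma \ref{lem:scalar}(a). This gives
\begin{align}\label{eq:wild}
[\bl_A]_{t'}^2+\sum_{i\in A}V_i(u_i(t'))\le\delta^Cnq^{8-\eps},\qquad t'\le t .
\end{align}
Define $\bphi$ on $A$ as in Lemma \ref{lem:residual}. Since $|\tilde\ell_j|\le C\delta^6$, we get $\sup_{t'}[\bphi]_{t'}^2\le\delta^Cnq^{8-\eps}\le nq^7$.

\emph{The path stays near the signal.} On $[0,t]$ we have $\dot\h=-\F^\emptyset(\tau,\h)-\X_A^\top\bphi/n-\bzeta$. Compare with the zero path in \eqref{eq:stability}. By \eqref{eq:zeta}, the term $\bzeta$ may be omitted. This proves the first bound in \eqref{eq:boot}, without its second term when $A=\emptyset$. In particular $\h(t)$ is in the interior of $\Ball$. The second bound follows from \eqref{eq:wild}, because $V_j(u_j)\le C\delta^4u_j^2$ for tame samples.

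\emph{Few new samples feel a large force.} Suppose a set $S$ of $s$ samples has $\tau_i\in[t-1,t]$ for all $i\in S$. For these samples $[e_i]_t^2\ge[e_i]_{\tau_i}^2/3=\sigma^2m_i^2/3$. So $[\e_S]_t\ge\sigma\norm{\m_S}/2$. On the other hand, Lemma \ref{lem:residual} applies with $B=A\setminus S$. Since $H_S/\delta\le C\delta s\le C\norm{\m_S}^2$, it gives $[\e_S]_t=o(\norm{\m_S})$. This is a contradiction for large $\delta_0$.

There are only finitely many $\tau_i$, and $\h$ is continuous. So all times in $\mathcal I$ slightly larger than $t$ are regular. Hence every time in $\mathcal I$ is regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use repeatedly that $nq^a=\delta\,d^{\,1-(a/8)(\delta/\delta_c)^2}$.

(1) For $t\le1/q$ the claim follows from \eqref{eq:boot}. That bound also gives $\cL_n(\bt(1/q))\le\delta^Cq^{8-\eps}$. Next, every $\h\in\Ball$ satisfies
\begin{align}\label{eq:growth}
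\cL_n(\bt^*+\h)\ge\norm{\h}^2/2 .
\end{align}
To see this, apply Lemma \ref{lem:design}(c) with $D_j=\frac12(u_j+2b_j)^2$ when $|b_j|\le\beta$ and $|u_j|\le\delta^{-1/5}$, and $D_j=0$ otherwise. Then use $2\cL_n\ge\h^\top\X^\top\D\X\h/n$. The risk is nonincreasing while $\h$ stays in $\Ball$. So by \eqref{eq:growth} the path never leaves $\Ball$, and $\norm{\h(t)}^2\le2\delta^Cq^{8-\eps}\le q^{8-2\eps}$ for all $t\ge1/q$.

(2) We have $(1-\eps/8)(1+\eps)^2>1$. So $nq^{8-\eps}\le1$ for large $d$, and the last claim of Proposition \ref{prop:boot} applies.

(3) Let $t\in\mathcal I$. By Lemma \ref{lem:init}(d) and Proposition \ref{prop:boot}, at least $2nq^{8+\eps}-2nq^9\ge nq^{8+\eps}$ samples in $Q$ have $\tau_i\ge t$. By Lemma \ref{lem:scalar}(c), they satisfy $u_i(t)\le-4\sqrt\delta$. Hence $\x_i^\top\bt(t)\le1-\sqrt\delta<0<b_i$ for these samples, and
\[
\norm{\h(t)}^2\ge\frac{16\delta\,nq^{8+\eps}}{\norm{\X}^2}\ge q^{8+\eps}.
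\]
If $\delta\ge0.9\,\delta_c$, then $nq^{10}\le\delta d^{-1/80}\le1$. So $s=1$ and $\mathcal I=[0,\infty)$.

It remains to prove (1) and (2) when $\delta>(\log d)^6$. Then $\max_j|b_j|\le\beta$ with high probability. Lemma \ref{lem:design}(b) and the Davis--Kahan inequality give $\norm{\h(0)}\le C\delta^{-1/2}$. For $\h\in\Ball$, apply Lemma \ref{lem:design}(c) with $D_j=(u_j+b_j)(u_j+2b_j)$ when $|u_j|\le\delta^{-1/5}$, and $D_j=-b_j^2/4$ otherwise. Since $u_j\ell_j(u_j)\ge D_ju_j^2$, we obtain $\ip{\nabla\cL_n}{\h}\ge\frac32\norm{\h}^2$ on $\Ball$. With \eqref{eq:zeta}, this gives $\norm{\h(t)}\le e^{-t}\norm{\h(0)}$.
\end{proof}

\appendix

\section{Large deviations of the spectral estimator (Lemma \ref{lem:init})}\label{sec:init}

\paragraph{Part (a)}
We have $\E\M=\E[\cT(|G|)]\,\I+\Delta\,\bt^*\bt^{*\top}$, and $\norm{\M-\M^S}\le C/\delta$ for sparse $S$. So $\M$ and $\M^S$ are both within $C\delta^{-1/2}$ of $\E\M$. The Davis--Kahan inequality gives $\norm{\h^S(0)}\le C\delta^{-1/2}$.

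All eigenvalues of $\M^S$ except the first lie below $\lambda_1(\M)-\Delta/2$. Also
\[
\norm{(\M^S-\lambda_1(\M)\I)\bt^0}=\norm{(\M-\M^S)\bt^0}\le C\sqrt d\,\norm{\X_S\bt^0}/n .
\]
Both leading eigenvectors are close to $\bt^*$, so it follows that
\begin{align}\label{eq:DK}
\sqrt d\,\norm{\h(0)-\h^S(0)}\le C\delta^{-1}\norm{\X_S\bt^0}=C\delta^{-1}\norm{\bb_S+\bu_S(0)} .
\end{align}
The last norm is at most $C\min(\sqrt d,\norm{\m_S})$. This proves (a).

\paragraph{Part (b)}
Apply $P^\perp$ to the eigenvector equation for $\M$:
\[
\big(\lambda_1(\M)-\E[\cT(|G|)]\big)P^\perp\bt^0=P^\perp\M\bt^*+P^\perp(\M-\E\M)\h(0).
\]
The scalar on the left is $\Delta+O(\delta^{-1/2})$, and the last term is $O(1/\delta)$. Given $\bb$, the vector $P^\perp\M\bt^*$ is centered Gaussian with covariance $n^{-2}\sum_i\cT(y_i)^2b_i^2\,P^\perp$. Hence $\delta\norm{P^\perp\M\bt^*}^2=\kappa\Delta^2+O_\P(d^{-1/2})$. With (a), this gives, with high probability and for all sparse $S$,
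\begin{align}\label{eq:variance}
\norm{P^\perp\h^S(0)}^2=(1+o(1))\,\kappa/\delta .
\end{align}
Also $|\ip{\bt^*}{\h^S(0)}|=\norm{\h^S(0)}^2/2\le C/\delta$. Together with \eqref{eq:DK}, this yields
\begin{align}\label{eq:u0}
\norm{\bu_S(0)-\X_S^\perp\h^S(0)}\le C\delta^{-1}\big(\sqrt{H_S}+\norm{\bu_S(0)}\big).
\end{align}
Apply Lemma \ref{lem:union} with $\cV_S=\{\h^S(0)\}$ and $\varrho_S=0$. Since $|S|=o(H_S)$, we obtain $\norm{\bu_S(0)}^2\le(2+2\eps_1+o(1))\kappa H_S/\delta$. This is the first claim.

Apply this bound and $\norm{\bb_J}^2\le9H_J$ to subsets of $S$. They show that the $j$th largest value of $b_i^2+u_i(0)^2$ on $S$ is at most $C\log(en/j)$. Summing the squares proves the bound on $\norm{\m_S}^2$.

Finally, the first claim shows that every sparse subset of $\{i:|u_i(0)|>1\}$ has at most $en\,e^{-c\delta}$ elements. Sets of size $\lfloor en\,e^{-c\delta}\rfloor+1$ are sparse. So the whole set obeys this bound, and is sparse.

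\paragraph{Part (c)}
Suppose that $\lceil nq^{8-\eps}/2\rceil$ samples have $|u_i(0)|>(4-\eps_1)\sqrt\delta$. They form a sparse set, and (b) gives
\[
(4-\eps_1)^2\le(2+3\eps_1)(8-\eps)+o(1).
\]
This is false, since $\eps=20\eps_1$. The number of samples with $|b_i|>\delta^2$ is at most $en\,e^{-\delta^4/9}<nq^{8-\eps}/2$. This proves (c).

\paragraph{Part (d)}
Let $S_0=\{i:3\sqrt\delta\le b_i\le3\sqrt\delta+1\}$. This set is determined by $\bb$, and is sparse because $S_0\subset J_2$. Since $\delta\le\delta_c$, binomial concentration gives $|S_0|\ge ne^{-5\delta}$ with high probability.

Given $\bb$ and $(\x_j)_{j\notin S_0}$, the entries of $\bxi=\X_{S_0}^\perp\h^{S_0}(0)$ are independent centered Gaussians. Their variance is $\norm{P^\perp\h^{S_0}(0)}^2$, which is fixed by the conditioning and satisfies \eqref{eq:variance} with high probability. In that case, each $\xi_i/\sqrt\delta$ lies in $[-4-3\eps_1,-4-2\eps_1]$ with conditional probability at least $q^{8+13\eps_1}$. We have $e^{-5\delta}q^{8+13\eps_1}\ge6q^{8+\eps}$. Moreover $nq^{8+\eps}\to\infty$, because $(1+\eps/8)(1-\eps)^2<1$. So with high probability at least $3nq^{8+\eps}$ of the values $\xi_i/\sqrt\delta$ lie in this interval.

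It remains to compare $\xi_i$ with $u_i(0)$. Apply Lemma \ref{lem:union} with $\cV_S=\{\h^S(0)-\h^{S\cup S_0}(0)\}$, which is determined by $\cF_S$. For $S\subset S_0$ this vector has norm at most $C/\delta$, by (a). Combining this with \eqref{eq:u0} and (b), every $S\subset S_0$ of size $s$ satisfies
\[
\norm{\bu_S(0)-\bxi_S}\le C\delta^{-1}\sqrt{H(s)}\le C\sqrt s .
\]
Hence at most $s-1\le nq^{10}$ samples in $S_0$ have $|u_i(0)-\xi_i|>\eps_1\sqrt\delta$. Removing them leaves at least $2nq^{8+\eps}$ elements of $Q$. \qed

\end{document}
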